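\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BMOA}{\operatorname{BMOA}}
\newcommand{\VMOA}{\operatorname{VMOA}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Bloch}{\mathcal{B}}

\begin{document}

\title[Mean oscillation of GAFs]{Mean oscillation of Gaussian analytic functions without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishry and Paquette proved that if the dyadic block variances of a Gaussian Taylor series have a summable decreasing majorant, then the series almost surely lies in Sledd's space and has vanishing mean oscillation. We give a short, self-contained proof, in which a summation by parts replaces generic chaining. The same tools yield vanishing mean oscillation under a weaker hypothesis, a sharper bound for random Hankel matrices, and short constructions of exceptional Gaussian analytic functions.
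\end{abstract}

\maketitle

\section{Introduction}

Randomizing the coefficients of a Taylor series tends to improve its boundary behavior. By the work of Paley and Zygmund, a square-summable series with random signs almost surely lies in every Hardy space $H^p$ with $p<\infty$, although it need not be bounded (see \cite{Kahane}). This note concerns the spaces $\BMOA$ and $\VMOA$, which measure how close such a series comes to being bounded or continuous.

A \emph{Gaussian analytic function} (GAF) is a series
\[
G(z)=\sum_{j\ge1}a_j\xi_jz^j,
\]
where $a_j\ge0$ and the $\xi_j$ are independent standard complex Gaussians. We omit the constant term, which plays no role. For $n,k\ge0$, the dyadic blocks, their variances, and the least decreasing majorant of these variances are
\[
G_n(z)=\sum_{2^n\le j<2^{n+1}}a_j\xi_jz^j,\qquad
\sigma_n^2=\sum_{2^n\le j<2^{n+1}}a_j^2,\qquad
\tau_k^2=\sup_{n\ge k}\sigma_n^2 .
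\]
For $F\in H^1$ and an arc $I$ of the circle $\T$, let $F_I$ be the mean of $F$ over $I$, and put
\[
M_I(F)=\frac1{|I|}\int_I|F-F_I|,\qquad \|F\|_*=\sup_IM_I(F).
\]
Then $F\in\BMOA$ if $\|F\|_*<\infty$, and $F\in\VMOA$ if moreover $M_I(F)\to0$ uniformly as $|I|\to0$. Our purpose is to give a simple proof of the following result of Nishry and Paquette.

\begin{theorem}[\cite{NP}]\label{thm:regular}
If $\{\sigma_n\}$ is nonincreasing and square summable, then $G\in\VMOA$ almost surely.
\end{theorem}

\subsection{The Sledd space}
The full result of \cite{NP} does not require monotonicity, and it controls a stronger norm. Let $T_n$ be the trapezoidal kernels \eqref{eq:T}, which are smoothed projections onto the dyadic blocks. The \emph{Sledd space} $\SL$ consists of those $F\in H^1$ for which
\[
\|F\|_{S}^2=\sup_{\T}\sum_{n\ge0}|T_n\star F|^2<\infty .
\]

\begin{theorem}[\cite{NP}]\label{thm:main}
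If $\sum_k\tau_k^2<\infty$, then $G\in\SL\cap\VMOA$ almost surely, and
\[
\E\|G\|_S^2+\E\|G\|_*^2\lesssim\sum_{k\ge0}\tau_k^2 .
\]
\end{theorem}

Theorem \ref{thm:regular} is the case $\tau_k=\sigma_k$. The proof in \cite{NP} estimates the increments of $\sum_n|G_n|^2$ in two pseudometrics, applies Talagrand's generic chaining theorem \cite{Talagrand}, and bounds the two resulting functionals. It passes from sharp to smoothed blocks by the contraction principle and Gaussian concentration. It then reaches $\VMOA$ through Sledd's inequality $\|F\|_*\lesssim\|F\|_S$ and the following theorem, which is proved there by random rotations.

\begin{theorem}[\cite{NP}]\label{thm:boost}
A GAF that lies almost surely in $\SL$ lies almost surely in $\VMOA$.
\end{theorem}

Our proof rests on the identity
\[
\sum_{n\ge0}|G_n|^2=\sum_{k\ge0}(\tau_k^2-\tau_{k+1}^2)\,W_k,
\qquad W_k=\sum_{n\le k}\frac{|G_n|^2}{\tau_n^2}.
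\]
At a fixed point, $W_k$ is a sum of $k+1$ independent exponential variables of mean at most one, so it is at most of order $k+1$. As $W_k$ has degree less than $2^k$, taking the supremum over the circle adds only another $O(k+1)$. Summing over $k$ gives the bound $\sum\tau_k^2$, together with uniform convergence.

We also prove the form of Sledd's inequality that is needed. Thus the proof of Theorem \ref{thm:main} quotes only Parseval's identity and the inequalities of Jensen and Bernstein. It does not use Theorem \ref{thm:boost}, for which we give a separate short argument.

\subsection{Exceptional GAFs}
If membership in $\SL$ is not required, the same method works under a weaker hypothesis. The following statement appears to be new.

\begin{theorem}\label{thm:weaker}
If $\{\sigma_n\}\in\ell^2$, then
\[
\E\|G\|_*^2\lesssim\sum_{n\ge0}\sigma_n^2+\sup_n n\sigma_n^2 .
\]
If in addition $n\sigma_n^2\to0$, then $G\in\VMOA$ almost surely.
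\end{theorem}

Note that $\sum\tau_k^2<\infty$ forces $n\sigma_n^2\to0$, because $\tau_k$ is monotone. Theorem \ref{thm:weaker} also shortens the construction of the examples in \cite{NP}. Here $\Bloch$ is the Bloch space, defined by $\sup_{|z|<1}(1-|z|^2)|F'(z)|<\infty$.

\begin{theorem}[\cite{NP}]\label{thm:strict}
Each of the sets $\VMOA\setminus\SL$, $\BMOA\setminus\VMOA$ and $(H^2\cap\Bloch)\setminus\BMOA$ almost surely contains a suitable GAF.
\end{theorem}

\subsection{Earlier results and sources of the method}
Sledd \cite{Sledd} proved, for random signs, that $\sum n\sigma_n^2<\infty$ suffices for $\VMOA$; Duren \cite{Duren} gave another proof for $\BMOA$. Sledd's condition arises from applying the Salem--Zygmund estimate \cite{SZ} to each block separately. The change made here is to apply it to the sums $W_k$, so that $k+1$ blocks share a single logarithmic loss. Anderson, Clunie and Pommerenke \cite{ACP} showed, for Steinhaus series, that $n\sigma_n^2=O(1)$ suffices for $\Bloch$. For GAFs in $H^2$, Theorem \ref{thm:weaker} improves this conclusion to $\BMOA$.

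Our two lemmas are variants of classical facts. Lemma \ref{lem:sup} is a form of the Salem--Zygmund argument, proved by taking powers as in Nikolskii's inequality. Lemma \ref{lem:osc} is a local form of Sledd's inequality. Its splitting into low and high frequencies is standard, and is familiar from Fefferman's coefficient criterion for $\BMOA$ (see \cite{SS}). The proof of Theorem \ref{thm:boost} is modeled on the zero--one law for the oscillation of a Gaussian process \cite{Belyaev,IN}.

\subsection{Random Hankel matrices}
By the theorems of Nehari and Fefferman, the operator $(\widehat F(i+j-1))_{i,j\ge1}$ on $\ell^2$ has norm $\lesssim\|F\|_*$. Let $A=(a_{i+j-1}\xi_{i+j-1})_{1\le i,j\le N}$ and $L=\lceil\log_2(2N)\rceil$. Then $A$ is a corner of this operator for $F=G_0+\dots+G_L$, so Theorem \ref{thm:weaker} gives the following bound.

\begin{corollary}
With this notation,
\[
\E\|A\|^2\lesssim\sum_{k=0}^L\sigma_k^2+\max_{k\le L}k\sigma_k^2
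\le2\sum_{k=0}^L\max_{k\le m\le L}\sigma_m^2 .
\]
\end{corollary}

The bound by the last expression is the one in \cite{NP}. It follows already from Theorem \ref{thm:main}.

\subsection*{Organization}
Section \ref{sec:prelim} introduces the kernels and bounds the supremum of a polynomial. Section \ref{sec:sledd} relates mean oscillation to square functions, and Section \ref{sec:sufficient} contains the probabilistic estimates. The whole proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:sup}, Lemma \ref{lem:osc}, Proposition \ref{prop:square} and the paragraph after it. The examples are in Section \ref{sec:exceptional}.

\subsection*{Notation}
We identify $\T$ with $\mathbb R/\mathbb Z$ through $e(\theta)=e^{2\pi i\theta}$, and write $F(\theta)$ for the boundary value at $e(\theta)$. Convolution on $\T$ is denoted by $\star$. The \emph{spectrum} of $F$ is the support of $\widehat F$. The relation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$.

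\section{Preliminaries}\label{sec:prelim}

The Fej\'er kernel
\[
K_N(\theta)=\frac1N\Bigl|\sum_{j=0}^{N-1}e(j\theta)\Bigr|^2=\frac{\sin^2\pi N\theta}{N\sin^2\pi\theta}
\]
has degree $N-1$ and integral $1$, and $K_N(\theta)\ge4N/\pi^2$ for $|\theta|\le1/(2N)$. The Fourier coefficients of $V_N=2K_{2N}-K_N$ equal $1$ on $[-N,N]$ and decrease linearly to $0$ at $\pm2N$. Set\footnote{In \cite{NP} the Fej\'er kernels are indexed by their degree, which shifts $N$ by one. This moves $T_n$ by $O(2^{-n/2})$ in $L^2$, and hence $\|F\|_S$ by $O(\|F\|_2)$, so none of the statements is affected.}
\begin{equation}\label{eq:T}
T_0=K_2,\qquad T_n=V_{2^{n+1}}-V_{2^{n-1}}\quad(n\ge1).
\end{equation}
Then $0\le\widehat T_n\le1$, and the positive frequencies of $T_n$ lie in $[2^{n-1},2^{n+2})$. Also $\widehat T_n=1$ on $[2^n,2^{n+1}]$ for $n\ge1$, and $\sum_n\widehat T_n(j)=2$ for $j\ge4$.

Bernstein's inequality states that $\|dP/d\theta\|_\infty\le2\pi N\|P\|_\infty$ for a trigonometric polynomial $P$ of degree at most $N$. If $Z$ is a centered complex Gaussian of variance $v<1$, then $|Z|^2$ is exponential with mean $v$, and so
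\begin{equation}\label{eq:mgf}
\E e^{|Z|^2}=(1-v)^{-1}.
\end{equation}

\begin{lemma}\label{lem:sup}
If $W\ge0$ is a trigonometric polynomial of degree less than $N$, then
\[
\exp\bigl(\tfrac12\|W\|_\infty\bigr)\le N\int_\T e^{W}.
\]
\end{lemma}

\begin{proof}
For an integer $p\ge0$, the polynomial $W^p$ has at most $2p(N-1)+1\le2^pN$ nonzero Fourier coefficients, each of modulus at most $\int W^p$. Hence $\|W\|_\infty^p\le2^pN\int W^p$. Divide by $2^pp!$ and sum over $p$.
\end{proof}

\section{Square functions and the Sledd space}\label{sec:sledd}

\begin{lemma}\label{lem:osc}
Let $F=\sum_{n\ge0}F_n$, where $F_n$ has spectrum in $[2^{n-1},2^{n+2})$ and $\sum\|F_n\|_2^2<\infty$. If $I$ is an arc with $2^{-k-1}<|I|\le2^{-k}$, then
\begin{equation}\label{eq:osc}
M_I(F)\lesssim\sum_{n<k}2^{n-k}\|F_n\|_\infty+\Bigl\|K_{2^k}\star\sum_{n\ge k}|F_n|^2\Bigr\|_\infty^{1/2}.
\end{equation}
In particular, $\|F\|_*^2\lesssim\|\sum|F_n|^2\|_\infty$, and $F\in\VMOA$ whenever $\sum|F_n|^2$ converges uniformly.
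\end{lemma}

\begin{proof}
The series for $F$ converges in $H^2$, since each integer lies in at most three of the spectra. For $n<k$, Bernstein's inequality gives $M_I(F_n)\lesssim2^{n-k}\|F_n\|_\infty$. It remains to treat $H=\sum_{n\ge k}F_n$.

Let $c$ be the center of $I$, and put $D(\theta)=2^{-k/2}\sum_{0\le j<2^k}e(j(\theta-c))$. Then $|D(\theta)|^2=K_{2^k}(c-\theta)$, which is at least $1/(5|I|)$ on $I$. For $n\ge k$ the spectrum of $DF_n$ lies in $[2^{n-1},2^{n+3})$, and each integer belongs to at most four of these intervals. By Parseval's identity,
\[
\frac1{|I|}\int_I|H|^2\le5\|DH\|_2^2\le20\sum_{n\ge k}\|DF_n\|_2^2
=20\Bigl(K_{2^k}\star\sum_{n\ge k}|F_n|^2\Bigr)(c).
\]
As $M_I(H)^2\le|I|^{-1}\int_I|H|^2$, this proves \eqref{eq:osc}. The bound on $\|F\|_*$ follows because $\|K_{2^k}\|_1=1$. If $\sum|F_n|^2$ converges uniformly, then $\|F_n\|_\infty\to0$, and both terms in \eqref{eq:osc} tend to $0$ as $k\to\infty$.
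\end{proof}

\subsection*{From $\SL$ to $\VMOA$}
The next proof is not used in the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:boost}]
Let $R_m=\sum_{n\ge m}|T_n\star G|^2$, and for an arc $I$ let $\ell(I)=\lim_m\sup_IR_m$. This is a tail random variable, so it is almost surely constant. The law of $G$ is rotation invariant, so the constant does not change when $I$ is rotated. Finitely many rotations of $I$ cover $\T$, and $\ell(\T)$ is the largest of their values. Hence there is a constant $\ell<\infty$ such that almost surely $\ell(I)=\ell(\T)=\ell$ for all arcs with rational endpoints.

If $\ell>0$, each of the open sets $\{R_m>\ell/2\}$ is therefore dense. By Baire's theorem they have a common point. The series $R_0$ diverges at that point, contrary to $G\in\SL$. So $\ell=0$, which means that $R_0$ converges uniformly. By Lemma \ref{lem:osc}, $\sum_nT_n\star G\in\VMOA$, and this function differs from $2G$ by a polynomial.
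\end{proof}

\section{Sufficient conditions on the coefficients}\label{sec:sufficient}

\begin{proposition}\label{prop:square}
If $\sum\tau_k^2<\infty$, then $\sum|G_n|^2$ almost surely converges uniformly on $\T$, and
\[
\E\Bigl\|\sum_{n\ge0}|G_n|^2\Bigr\|_\infty\le6\sum_{k\ge0}\tau_k^2 .
\]
\end{proposition}

\begin{proof}
Put $Z_n=G_n/\tau_n$, with $Z_n=0$ if $\tau_n=0$, and let $W_k=\sum_{n\le k}|Z_n|^2$. For fixed $\theta$, the $Z_n(\theta)$ are independent centered complex Gaussians of variance at most $1$. Hence $\E e^{W_k(\theta)/2}\le2^{k+1}$ by \eqref{eq:mgf}. The degree of $W_k$ is less than $2^k$, so Jensen's inequality and Lemma \ref{lem:sup} give
\[
\exp\bigl(\tfrac14\E\|W_k\|_\infty\bigr)\le2^k\int_\T\E e^{W_k/2}\le2^{2k+1}.
\]
Thus $\E\|W_k\|_\infty\le6(k+1)$.

Let $d_k=\tau_k^2-\tau_{k+1}^2\ge0$, so that $\tau_n^2=\sum_{k\ge n}d_k$. For every $m\ge0$, everywhere on $\T$,
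\[
\sum_{n\ge m}|G_n|^2=\sum_{n\ge m}\sum_{k\ge n}d_k|Z_n|^2\le\sum_{k\ge m}d_k\|W_k\|_\infty .
\]
The right side is the tail of a nonnegative series whose expectation is at most $6\sum_k(k+1)d_k=6\sum_k\tau_k^2$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:square} and Lemma \ref{lem:osc}, with $F_n=G_n$, show that $G\in\VMOA$ almost surely and that $\E\|G\|_*^2\lesssim\sum\tau_k^2$. For the Sledd norm, set $G_{-1}=0$. The location of the spectrum of $T_n$ gives
\[
|T_n\star G|^2\le3\sum_{i=-1}^1|T_n\star G_{n+i}|^2 .
\]
For fixed $i$, the polynomials $T_n\star G_{n+i}$ are the dyadic blocks of a GAF whose coefficients are at most $a_j$, because $0\le\widehat T_n\le1$. Applying Proposition \ref{prop:square} to these three GAFs yields $\E\|G\|_S^2\le54\sum\tau_k^2$.
\end{proof}

\subsection*{A weaker condition}
The Fej\'er kernel in \eqref{eq:osc} lowers the degree of the tail of the square function. So Lemma \ref{lem:sup} can also be applied to that tail directly.

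\begin{proof}[Proof of Theorem \ref{thm:weaker}]
Put
\[
r_k=\sum_{n\ge k}\sigma_n^2,\qquad S_k=\sum_{n\ge k}|G_n|^2,\qquad
U_k=\tfrac12\bigl(|G_k|^2+K_{2^k}\star S_k\bigr).
\]
Then $U_k\ge0$ has degree less than $2^k$, and \eqref{eq:osc} gives
\begin{equation}\label{eq:U}
M_I(G)\lesssim\sum_{n\le k}2^{n-k}\|U_n\|_\infty^{1/2}\qquad\text{for }2^{-k-1}<|I|\le2^{-k}.
\end{equation}
If $\tau_k=0$ then $U_k=0$, and we omit such $k$ below. The value $U_k(\theta)$ is at most the average of $S_k$ against a nonrandom probability measure. By Jensen's inequality, \eqref{eq:mgf}, and the bound $(1-x)^{-1}\le e^{2x}$ on $[0,\frac12]$,
\[
\E\exp\Bigl(\frac{U_k(\theta)}{2\tau_k^2}\Bigr)\le\prod_{n\ge k}\Bigl(1-\frac{\sigma_n^2}{2\tau_k^2}\Bigr)^{-1}\le\exp\Bigl(\frac{r_k}{\tau_k^2}\Bigr).
\]
Lemma \ref{lem:sup} now shows that
\[
Y=1+\sum_k4^{-k}\exp\Bigl(\frac{\|U_k\|_\infty-4r_k}{4\tau_k^2}\Bigr)
\]
satisfies $\E Y\le1+\sum_k2^{-k}\le3$. For every $k$ we have
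\[
\|U_k\|_\infty\le4r_k+4\tau_k^2\log(4^kY)\lesssim r_k(1+\log Y)+\sup_{n\ge k}n\sigma_n^2 .
\]
Inserting this in \eqref{eq:U} proves both assertions.
\end{proof}

\section{Exceptional GAFs}\label{sec:exceptional}

The first two examples below are less sparse versions of those in \cite{NP}, and the nested arcs in Lemma \ref{lem:point} come from there as well. The third makes many blocks large at one point. This is the idea of the construction that \cite{NP} attributes to G.~Kozma, but we obtain the point from Lemma \ref{lem:point} instead of by Diophantine approximation.

This section uses two classical facts \cite[Chapter VI]{Garnett}. First, polynomials are dense in $\VMOA$. Second, Fefferman's inequality gives
\begin{equation}\label{eq:Fef}
\|h\star F\|_\infty\lesssim\|h\|_1\|F\|_*
\end{equation}
for $F\in\BMOA$ and every analytic polynomial $h$ without constant term.

For $j\ge1$ let $n_j=4^j$ and $N_j=2^{n_j}$, so that $N_{j+1}=N_j^4$. With independent standard complex Gaussians $\xi_{j,m}$, put
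\[
P_j(z)=\frac1{\sqrt{n_jN_j}}\sum_{0\le m<N_j}\xi_{j,m}z^m .
\]

\begin{lemma}\label{lem:point}
Almost surely $\sup_j\|P_j\|_\infty<\infty$, and there is a point $x\in\T$ with $\liminf_j|P_j(x)|\ge\frac12$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sup} and \eqref{eq:mgf} give $\E\exp(n_j\|P_j\|_\infty^2/4)\le2N_j$. So $\|P_j\|_\infty>2$ has probability at most $2(2/e)^{n_j}$, and the Borel--Cantelli lemma proves the first claim.

The values $P_j(m/N_j)$, $0\le m<N_j$, are independent, and each has modulus greater than $\frac12$ with probability $e^{-n_j/4}$. Divide $\T$ into $\sqrt{N_j}$ equal half-open arcs. The probability that $|P_j|\le\frac12$ throughout one of them is at most $\sqrt{N_j}\exp(-\sqrt{N_j}\,e^{-n_j/4})$, which is summable since $\sqrt2>e^{1/4}$. Almost surely, then, for all large $j$ we can choose points $x_j$ successively with
\[
|P_j(x_j)|>\tfrac12,\qquad |x_{j+1}-x_j|\le N_{j+1}^{-1/2}=N_j^{-2}.
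\]
Their limit $x$ satisfies $|x-x_j|\le2N_j^{-2}$. Bernstein's inequality gives $P_j(x)-P_j(x_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Consider the GAFs
\[
G^{(1)}=\sum_jj^{-1/2}z^{4N_j}P_j,\qquad
G^{(2)}=\sum_jz^{4N_j}P_j,\qquad
G^{(3)}=\sum_jz^{N_{3j}}P_j .
\]
Each summand occupies its own dyadic block, and all three are almost surely in $H^2$ because $\sum1/n_j<\infty$. Let $x$ be the point given by Lemma \ref{lem:point}.

\smallskip
\emph{$G^{(1)}\in\VMOA\setminus\SL$.} The nonzero block variances are $\sigma^2_{n_j+2}=1/(jn_j)$, so Theorem \ref{thm:weaker} gives $G^{(1)}\in\VMOA$. On the other hand, $T_{n_j+2}\star G^{(1)}$ is the $j$th summand, and hence $\|G^{(1)}\|_S^2\ge\sum_j|P_j(x)|^2/j=\infty$.

\smallskip
\emph{$G^{(2)}\in\BMOA\setminus\VMOA$.} Now $\sigma^2_{n_j+2}=1/n_j$, so Theorem \ref{thm:weaker} gives $G^{(2)}\in\BMOA$. The polynomial $h_j=z^{4N_j}V_{N_j}$ has $\|h_j\|_1\le3$. For any polynomial $Q$ and all large $j$, we have $h_j\star(G^{(2)}-Q)=z^{4N_j}P_j$. By \eqref{eq:Fef}, $\|G^{(2)}-Q\|_*\gtrsim1$ for every $Q$, so $G^{(2)}\notin\VMOA$.

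\smallskip
\emph{$G^{(3)}\in\Bloch\setminus\BMOA$.} With $M=N_{3j}$, Bernstein's inequality bounds the derivative of the $j$th summand in the disk by $2M|z|^{M-1}\|P_j\|_\infty$. Since $\sum_n2^nr^{2^n-1}\le2/(1-r)$ for $0\le r<1$, we get $G^{(3)}\in\Bloch$.

For large $J$, let $N=N_{2J}$ and
\[
q=\sum_{J<j\le2J}\varepsilon_jz^{N_{3j}},\qquad h=qV_N,
\]
where $|\varepsilon_j|=1$ and $\varepsilon_je(N_{3j}x)P_j(x)\ge0$. The frequencies of $q$ exceed $4N$ and are more than $4N$ apart, so $\int|q|^2K_N=\int|q|^2K_{2N}=J$. As $|V_N|\le2K_{2N}+K_N$, the Cauchy--Schwarz inequality gives $\|h\|_1\le3\sqrt J$. Moreover, $\widehat h$ equals $\varepsilon_j$ on the spectrum of the $j$th summand of $G^{(3)}$ for $J<j\le2J$, and it vanishes on the spectra of the other summands. Therefore
\[
(h\star G^{(3)})(x)=\sum_{J<j\le2J}|P_j(x)|\ge J/3 .
\]
By \eqref{eq:Fef}, $\|G^{(3)}\|_*\gtrsim\sqrt J$ for all large $J$, so $G^{(3)}\notin\BMOA$.
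\end{proof}

\end{document}
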